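\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\cF{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\phi{\varphi}

\title{Sum-free colorings of finite abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\`an and Jim\'enez described the subsets of a large finite abelian group which admit the most $r$-colorings without a monochromatic solution of $a+b=c$. Their results cover $r=2,3$ in groups of type~I and $r=4,5$ in groups of even order. We give one short proof for all these cases, which assumes only Kneser's theorem and the orthogonality of characters.

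The container, supersaturation and removal lemmas are replaced by a single greedy argument, and the enumeration of intersection patterns by a parity argument. We also correct two points of the original statement for four and five colors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an abelian group of order $n$. A subset of $G$ is \emph{sum-free} if it contains no solution of $a+b=c$, and a coloring is \emph{sum-free} if all its color classes are. We write $\kappa_r(A)$ for the number of sum-free colorings $\phi\colon A\to[r]$ and put
\[\kappa_{r,G}=\max_{A\subset G}\kappa_r(A).\]
Sets attaining this maximum are called \emph{extremal}. If $\mu(G)$ is the size of a largest sum-free set, then clearly $\kappa_{r,G}\ge r^{\mu(G)}$.

The group $G$ is of \emph{type I($q$)} if $n$ has a prime factor congruent to $2$ modulo~$3$ and $q$ is the least one. H\`an and Jim\'enez~\cite{HJ} proved that in such groups the trivial bound is sharp for two and three colors.

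\begin{theorem}\label{thm:main23}
Fix $r\in\{2,3\}$ and $q$, and let $G$ be of type I($q$) with $n$ sufficiently large. Then $\kappa_r(A)\le r^{\mu(G)}$ for all $A\subset G$, with equality exactly for the largest sum-free sets.
\end{theorem}

Their second result concerns groups of even order. As in~\cite{HJ}, a tuple of largest sum-free sets is \emph{independent} if no member is covered by the others.

\begin{theorem}\label{thm:main45}
Let $r\in\{4,5\}$ and let $n$ be even and sufficiently large. If $G$ has only one largest sum-free set, then this is the only extremal set. Otherwise let $t=3$ if $r=5$ and $G$ has an independent triple, and let $t=2$ in the remaining cases. Then the following holds.
\begin{enumerate}[\rm(i)]
\item Every extremal set is the union of an independent $t$-tuple.
\item Every such union $U$ satisfies $\kappa_r(U)\ge(1-e^{-\Omega(n)})\kappa_{r,G}$.
\item For independent $(B_1,B_2)$ and $(B_1,B_2,B_3)$, respectively,
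\begin{gather*}
\kappa_4(B_1\cup B_2)=(36+o(1))18^{n/4},\qquad
\kappa_5(B_1\cup B_2)=(90+o(1))6^{n/2},\\
\kappa_5(B_1\cup B_2\cup B_3)=(2520+o(1))6^{n/2}.
\end{gather*}
\end{enumerate}
\end{theorem}

The union of a dependent triple of distinct sets is the union of two of them, so (iii) covers such triples too. If the unions in (ii) are all equivalent under automorphisms, for instance if there is only one or if $G=\Z_2^d$, then by (i) they are exactly the extremal sets.

Theorem~\ref{thm:main45} departs from the statement in the arXiv version of~\cite{HJ} in two places, and both changes are necessary. First, the constant $2520$ is given there as $181440$; we explain the difference in Section~\ref{sec:exact}. Second, it is stated there that every union of two (for $r=4$) or three (for $r=5$) largest sum-free sets is extremal. By (iii) this fails for dependent triples as soon as an independent one exists. It also fails for independent tuples, so the error term in (ii) cannot be dropped.

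\begin{proposition}\label{prop:converse}
For each $r\in\{4,5\}$ there are arbitrarily large groups of even order containing two unions $A,A'$ of independent $(r-2)$-tuples with $\kappa_r(A)>\kappa_r(A')$.
\end{proposition}

This proposition is proved in Section~\ref{sec:concluding} and plays no part in the proofs of the theorems.

\subsection{Related results}
The problem is an arithmetic version of a question of Erd\H{o}s and Rothschild on edge colorings without monochromatic cliques. For that question see Alon, Balogh, Keevash and Sudakov~\cite{ABKS}, Botler et al.~\cite{Botler}, and Pikhurko and Staden~\cite{PS}. Liu, Sharifzadeh and Staden~\cite{LSS} studied sum-free colorings of subsets of $[n]$, using a container theorem and the arithmetic removal lemma to pass to an optimization problem on tuples of sum-free sets.

The only earlier proof of Theorems~\ref{thm:main23} and~\ref{thm:main45} known to us is the one in~\cite{HJ}. It imports the container, supersaturation, removal and stability results of Green and Ruzsa~\cite{GR}, and proceeds through three separate stability theorems. We keep its plan, which is to cover the color classes by containers, optimize over tuples of containers, and exclude misplaced elements by a matching. The extremal configurations, the use of $k\le3^{k/3}$ and the role of the densities $2/5$ and $3/8$ also come from~\cite{HJ}. The matching argument already appears in~\cite[Section~5]{GR}.

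The savings are in how the steps are carried out. Theorem~\ref{thm:container} directly produces containers which are sum-free or small. Its proof takes the Fourier comparison of solution counts from~\cite[Section~3]{GR} and the use of popular differences from Lev, {\L}uczak and Schoen~\cite{LLS}, but a greedy union replaces granularization. The optimization over largest sum-free sets is reduced, by multiplying their characters, to maximizing $s2^{-s/4}$ over the integers. Finally, one stability theorem serves all four values of $r$.

\section{Outline of the proofs and the stability theorem}\label{sec:outline}

From now on $r$ and $G$ are as in one of the two theorems, with $q=2$ if $r\geq4$. Implied constants depend only on $r$ and $q$.

We call $F\subset G$ a \emph{container} if $|F|\le n/3$ or $F$ is an inclusion-maximal sum-free set. A container is \emph{small} if it is not a largest sum-free set.

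\begin{theorem}\label{thm:container}
There is a family $\cF$ of $e^{o(n)}$ containers such that every sum-free set $I\subset G$ satisfies $|I\setminus F|\le6n^{9/10}$ for some $F\in\cF$.
\end{theorem}

A coloring $\phi$ \emph{fits} a tuple $(F_1,\dots,F_r)$ if $\phi^{-1}(i)\subset F_i$ for all $i$. Given a tuple, we always write $k(x)=|\{i\colon x\in F_i\}|$. The number of colorings of $\bigcup_iF_i$ which fit the tuple is its \emph{weight}
\[W=\prod_{x\in G}\max\{k(x),1\}.\]

We now describe the tuples of largest weight. The \emph{mixed case} is the one in which $r\in\{4,5\}$ and $G$ has more than one largest sum-free set. For even $n$ the largest sum-free sets are the sets $B_\chi=\chi^{-1}(-1)$, where $\chi\colon G\to\{\pm1\}$ is a nontrivial character (see Section~\ref{sec:groups}).

\begin{definition}\label{def:optimal}
In the mixed case put $\Lambda=3^{n/2}2^{(r-3)n/4}$, and call an $r$-tuple \emph{optimal} if it is a permutation of
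\[(B_\psi,B_\psi,B_\alpha,B_{\alpha\psi})\qquad\text{or}\qquad(B_\psi,B_\alpha,B_{\alpha\psi},B_\beta,B_{\beta\psi}),\]
where $\psi\ne1$ and $\alpha,\beta\notin\{1,\psi\}$. In all other cases put $\Lambda=r^{\mu(G)}$, and call an $r$-tuple \emph{optimal} if it equals $(B,\dots,B)$ for a largest sum-free set $B$.
\end{definition}

In the mixed case an optimal tuple has $k=3$ on $B_\psi$. Outside $B_\psi$ it has $k\in\{0,2,4\}$, so that $\max\{k,1\}=2^{k/2}$, and these values of $k$ sum to $(r-3)n/2$. Therefore, in every case,
\begin{equation}\label{eq:optimal}
\text{an optimal tuple has weight $\Lambda$ and satisfies $k\ge2$ on its union.}
\end{equation}

\begin{lemma}\label{lem:weight}
An $r$-tuple of containers which is not optimal has weight at most $e^{-\Omega(n)}\Lambda$.
\end{lemma}

Theorem~\ref{thm:container} and Lemma~\ref{lem:weight} give the following stability theorem. After that it only remains to count optimal tuples.

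\begin{theorem}\label{thm:stability}
Every $A\subset G$ has at most $e^{-\Omega(n)}\Lambda$ sum-free $r$-colorings which fit no optimal tuple.
\end{theorem}

\section{Group theoretic facts}\label{sec:groups}

\begin{theorem}[Kneser~\cite{Kneser}]
Let $X,Y\subset G$ be nonempty and let $H$ be the subgroup $\{h\colon X+Y+h=X+Y\}$. Then $|X+Y|\ge|X|+|Y|-|H|$.
\end{theorem}

The following consequence is classical; compare~\cite{DY} and~\cite[Section~5]{GR}.

\begin{lemma}\label{lem:kneser}
Let $S$ be a maximal sum-free set with $|S|>n/3$. Then $S$ is a union of cosets of a subgroup $H$ of index $m\equiv2\pmod3$, and
\[|S|=\Big(\frac13+\frac1{3m}\Big)n,\qquad S-S=G\setminus S.\]
\end{lemma}

\begin{proof}
A set is sum-free if and only if it is disjoint from its difference set. Let $H$ be the stabilizer of $S-S$. Then $S+H$ is disjoint from its difference set $S-S$, so $S+H=S$ by maximality. Kneser's theorem gives
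\[n-|S|\ge|S-S|\ge2|S|-|H|.\]
Thus $n<3|S|\le n+|H|$. As $|H|$ divides $n$ and $|S|$, we get $3|S|=n+|H|$ and equality throughout the display. All assertions follow.
\end{proof}

\begin{corollary}\label{cor:largest}
In a group of type I($q$) the following holds.
\begin{enumerate}[\rm(a)]
\item Small containers have size at most $(\frac13+\frac1{3(q+3)})n=\mu(G)-\Omega(n)$.
\item There are at most $2^qn$ largest sum-free sets, and a nonempty Boolean combination of $j$ of them has size at least $n/q^j$.
\item If $B$ is a largest sum-free set and $x\notin B$, then $a,a+x\in B$ for at least $n/q$ elements $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
The index $m$ in Lemma~\ref{lem:kneser} has a prime factor congruent to $2$ modulo~$3$, so $m=q$ or $m\ge q+3$. Write $q=3\ell-1$. The preimage of $\{\ell,\dots,2\ell-1\}$ under an epimorphism $G\to\Z_q$ is sum-free. Hence $\mu(G)=(\frac13+\frac1{3q})n$, and the largest sum-free sets are those with $m=q$. This gives (a).

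Each subgroup of index $q$ is the kernel of one of the $n$ characters, and the intersection of $j$ such subgroups has index at most $q^j$. This gives (b). In (c) we have $x\in B-B$, so there is one such $a$, and then all of $a+H$ will do.
\end{proof}

\subsection*{Even order groups}
For $q=2$ we see that the largest sum-free sets are the complements of the subgroups of index two, that is, the sets $B_\chi$. Two different ones share $n/4$ elements. Moreover, $B_\chi\subset\bigcup_iB_{\chi_i}$ if and only if $\chi$ is trivial on $\bigcap_i\ker\chi_i$, that is, if and only if $\chi$ lies in the group generated by the $\chi_i$. So independence of a tuple means linear independence of its characters over $\mathbb F_2$.

\begin{lemma}\label{lem:uv}
Let $n$ be even, $B$ a largest sum-free set and $F$ a small container. Then $u=|F\cap B|/|B|$ and $v=|F\setminus B|/|B|$ satisfy
\[u+\tau v\le\tfrac25(1+\tau)\qquad\text{for all }1\le\tau\le\tfrac32.\]
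\end{lemma}

\begin{proof}
It suffices to check the two endpoints. For $\tau=1$ the claim is $|F|\le2n/5$, which is Corollary~\ref{cor:largest}(a). For $\tau=3/2$ it is $2u+3v\le2$. This is clear if $|F|\le n/3$, so let $H$ and $m\ge5$ be as in Lemma~\ref{lem:kneser}. If $m=5$, then $B$ bisects every coset of $H$, so $u=v=2/5$. If $m\ge8$, then $u+v\le3/4$, and $v\le1/2$ because $F\setminus B$ is a sum-free subset of the group $G\setminus B$.
\end{proof}

\section{Proof of stability}\label{sec:stability}

We first derive Theorem~\ref{thm:stability} and then supply its two ingredients.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\phi$ be a sum-free coloring of $A$ which fits no optimal tuple. Choose $F_i\in\cF$ for $\phi^{-1}(i)$ by Theorem~\ref{thm:container}, and let $E=\{x\in A\colon x\notin F_{\phi(x)}\}$. Since $|E|\le6rn^{9/10}$, there are only $e^{o(n)}$ possibilities for
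\begin{equation}\label{eq:data}
(F_1,\dots,F_r),\qquad E,\qquad\phi|_E.
\end{equation}
So we may fix these data. Each $a\in A\setminus E$ then has at most $k(a)$ possible colors, which leaves at most $W$ colorings. If the tuple is not optimal, we are done by Lemma~\ref{lem:weight}.

If it is optimal, then $\phi$ does not fit it, so there is an $x\in E$. Let $i=\phi(x)$ and note that $x\ne0$, as $\phi$ is sum-free. By Corollary~\ref{cor:largest}(c) there are $\Omega(n)$ pairs $\{a,a+x\}\subset F_i$. Every element lies in at most two of them, so we can select $\Omega(n)$ disjoint ones avoiding $E$.

For each selected pair $\{a,b\}$ there are at most $k(a)k(b)-1$ ways to color $A\cap\{a,b\}$. Indeed, if both elements are in $A$, then they cannot both get color $i$, and otherwise we use $k(a),k(b)\ge2$. Hence there are at most $(1-r^{-2})^{\Omega(n)}\Lambda$ colorings.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:container} and Lemma~\ref{lem:weight}}

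\begin{proof}[Proof of Theorem~\ref{thm:container}]
Let $\eta=n^{-1/10}$ and $\delta=\eta^4$. For $I\subset G$ and a complex character $\chi$ put $\hat I(\chi)=\frac1n\sum_{x\in I}\chi(x)$, so that $\sum_\chi|\hat I(\chi)|^2\le1$ by Parseval's identity. Round the real and imaginary parts of each $\hat I(\chi)$ towards zero to multiples of $\delta$, and put two sum-free sets in the same class if all their rounded coefficients agree. At most $\delta^{-2}$ rounded coefficients of a set are nonzero, so there are at most $(9n\delta^{-2})^{\delta^{-2}}=e^{o(n)}$ classes. We construct one container for each class.

Let $T(I,J,K)$ count the pairs $(x,y)\in I\times J$ with $x+y\in K$, so that $T(I,J,K)=n^2\sum_\chi\hat I\hat J\overline{\hat K}$. If $I,J,K$ are in the same class, then their coefficients differ by at most $3\delta$, and $T(I,I,I)=0$. By the Cauchy--Schwarz inequality,
\[T(I,J,K)=n^2\sum_\chi\Big(\hat I\,(\hat J-\hat I)\,\overline{\hat K}+\hat I^2\,\overline{(\hat K-\hat I)}\Big)\le6\delta n^2.\]

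Start with $F=\emptyset$. As long as some member $J$ of the class has more than $\eta n$ elements outside $F$, replace $F$ by $F\cup J$. In the end $F$ is a union of at most $1/\eta$ members, and every member $I$ satisfies $|I\setminus F|\le\eta n$ and
\[\sum_{x\in I}|F\cap(F+x)|=T(I,F,F)\le\eta^{-2}\cdot6\delta n^2=6\eta^2n^2.\]
Consequently $|I\setminus S|\le6\eta n$, where
\[S=\{x\in G\colon|F\cap(F+x)|\le\eta n\}.\]
If $S$ is sum-free, take a maximal sum-free set containing $S$ as the container. If not, pick $x,y\in S$ with $x+y\in S$. Any two of the sets $F$, $F+x$, $F+x+y$ share at most $\eta n$ elements, so $3|F|-3\eta n\le n$. Deleting at most $\eta n+1$ elements from $F$ then gives the container.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
\emph{Two or three colors.} For integers $0\le k\le r$ we have $\max\{k,1\}\le r^{k/r}$, strictly if $0<k<r$. Thus $W\le r^{\sum_i|F_i|/r}$, which suffices if some $F_i$ is small. Otherwise two of the $F_i$ are different largest sum-free sets, and by Corollary~\ref{cor:largest}(b) the inequality is strict at $\Omega(n)$ elements.

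\medskip\noindent
\emph{The mixed case.} If some $F_i$ is small, then $|F_i|\le2n/5$, and $\max\{k,1\}\le3^{k/3}$ gives $W^{1/n}\le3^{(5r-1)/30}$. This suffices, as $3^{19/30}<2.01<18^{1/4}$ and $3^{4/5}<2.41<\sqrt6$.

So let $F_i=B_{\chi_i}$ for all $i$, and put $\psi=\chi_1\cdots\chi_r$. The point of this choice is that
\begin{equation}\label{eq:parity}
(-1)^{k(x)}=\psi(x).
\end{equation}
In particular $\max\{k,1\}=2^{k/2}$ on $\ker\psi$. If $\psi=1$, then $W=2^{rn/4}<\Lambda$. Otherwise let $s=r+|\{i\colon\chi_i=\psi\}|$. The sum of $k$ is $sn/4$ over $B_\psi$, where $k$ is odd and hence positive, and it is $(2r-s)n/4$ over $\ker\psi$. The AM--GM inequality on $B_\psi$ yields
\[W^{2/n}\le\frac s2\cdot2^{(2r-s)/4}\le3\cdot2^{(r-3)/2}=\Lambda^{2/n},\]
because $s2^{-s/4}$ has its unique maximum over the positive integers at $s=6$.

Equality requires $s=6$ and $k=3$ throughout $B_\psi$. Then $\sum_i\chi_i=r-2k=r-6$ on $B_\psi$, which is exactly the contribution of the $6-r$ copies of $\psi$. So the sum $\sigma$ of the remaining characters vanishes on $B_\psi$, that is, $\sigma=\psi\sigma$. Distinct characters are linearly independent over $\mathbb C$, so the remaining characters split into pairs $\{\alpha,\alpha\psi\}$, and the tuple is optimal.

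Hence $W<\Lambda$ for a tuple which is not optimal. As $k$ is constant on the cosets of a subgroup of index dividing $32$, the number $W^{32/n}$ is an integer. It is smaller than the fixed integer $\Lambda^{32/n}$, so $W\le e^{-\Omega(n)}\Lambda$.

\medskip\noindent
\emph{Four or five colors and a unique largest sum-free set $B$.} Let $j\ge1$ of the $F_i$ be small; the others equal $B$. If $j=1$, then $k\le1$ outside $B$ and $k=r-1$ on at least $n/10$ elements of $B$, and we are done.

Otherwise put $b=\sqrt2$ if $j=2$ and $b=3^{1/3}$ if $j\ge3$. We bound $\max\{k,1\}$ by $3(4/3)^{k-3}$ on $B$, and by $b^k$ outside $B$, where $k\le j$. Both values of $b$ have the form $(4/3)^\tau$ with $1\le\tau\le3/2$. So Lemma~\ref{lem:uv}, with $u_i,v_i$ the densities of $F_i$, gives
\[W^{2/n}\le3\Big(\frac43\Big)^{r-j-3}\prod_{F_i\text{ small}}\Big(\frac43\Big)^{u_i}b^{v_i}
\le3\Big(\frac43\Big)^{r-3}\Big(\frac{27b^2}{64}\Big)^{j/5}.\]
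Now $3(4/3)^{r-3}\le\frac{16}{15}r$ and
\[\Big(\frac{27b^2}{64}\Big)^j\le\max\Big\{\Big(\frac{27}{32}\Big)^2,\,9\Big(\frac{27}{64}\Big)^3\Big\}<0.72<\Big(\frac{15}{16}\Big)^5.\]
Thus $W^{2/n}$ is at most a constant smaller than $r=\Lambda^{2/n}$.
\end{proof}

\section{Exact results}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:main23} and Theorem~\ref{thm:main45}]
Call $U$ a \emph{support} if it is the union of an optimal tuple, and let $N(U)$ be the number of such tuples. By Corollary~\ref{cor:largest}(b) there are $n^{O(1)}$ optimal tuples, and two different supports differ in at least $2cn$ elements, where $c=q^{-2r}/2$.

Let $A\subset G$. A coloring of $A$ can fit an optimal tuple with union $U$ only if $A\subset U$, and then by~\eqref{eq:optimal} at most $2^{-|U\setminus A|}\Lambda$ colorings do. At most one support $U\supset A$ satisfies $|U\setminus A|<cn$. With this $U$, Theorem~\ref{thm:stability} gives
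\begin{equation}\label{eq:upper}
\kappa_r(A)\le\big(2^{-|U\setminus A|}N(U)+e^{-\Omega(n)}\big)\Lambda,
\end{equation}
where the first term is absent if there is no such $U$.

Conversely, each optimal tuple with union $U$ is fitted by $\Lambda$ colorings of $U$, all of them sum-free. If $(B_i)$ and $(B_i')$ are two different such tuples, then $|B_i\setminus B_i'|\ge n/q^2$ for some $i$, so at most $(1-1/r)^{n/q^2}\Lambda$ colorings fit both. Together with~\eqref{eq:upper} this shows that
\begin{equation}\label{eq:count}
|\kappa_r(U)-N(U)\Lambda|\le e^{-\Omega(n)}\Lambda\qquad\text{for every support }U.
\end{equation}
By~\eqref{eq:upper} and~\eqref{eq:count}, a set which is not a support has at most $(\frac12+o(1))\kappa_{r,G}$ sum-free colorings. So every extremal set is a support. Outside the mixed case the supports are the largest sum-free sets, each has exactly $r^{\mu(G)}$ sum-free colorings, and the proof is complete.

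In the mixed case the supports are the unions of independent pairs and, for $r=5$, of independent triples. It remains to compute $N(U)$. The union of an independent pair contains three largest sum-free sets. The optimal tuples use them with multiplicities $2,1,1$ if $r=4$, and $1,2,2$ if $r=5$. Hence $N(U)=3\cdot4!/2=36$ and $N(U)=3\cdot5!/4=90$, respectively.

The union of an independent triple contains seven largest sum-free sets. In an optimal tuple with this union the characters $\psi,\alpha,\beta$ are independent, so the five members are distinct. Conversely, any five of the seven form an optimal tuple: if $\psi$ is the product of the two omitted characters, then the other five are $\psi$ and two cosets of $\{1,\psi\}$. Hence $N(U)=7\cdot6\cdot5\cdot4\cdot3=2520$. Since $2520>90$, assertions (i)--(iii) follow from~\eqref{eq:count}.
\end{proof}

The enumeration in~\cite{HJ} lists each of these $2520$ tuples $48$ times. It also adds $60480$ for tuples with a repeated member, which are not optimal. This accounts for the value $181440$.

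\section{Concluding remarks}\label{sec:concluding}

The error term in~\eqref{eq:count} is sensitive to the involutions in $U$. We use this to show that unions of independent tuples need not be extremal.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $G=\Z_4^{r-3}\oplus\Z_2^d$ with $d$ large, and write $2G=\{2g\colon g\in G\}$. Let $A$ consist of the elements with an odd entry among the last $r-2$ coordinates, and $A'$ of those with an odd entry among the first $r-2$. Both are unions of independent $(r-2)$-tuples. Choose a bijection $\theta\colon G\to G$ which induces the reversal of coordinates on $G/2G$. It maps $A$ to $A'$ and permutes the largest sum-free sets.

\medskip\noindent
\emph{Four colors.} Here $2G=\{0,z\}$. Call a coloring \emph{strict} if every color class has a sum-free image in $G/2G$. Strict colorings are sum-free, and $\theta$ shows that $A$ and $A'$ have equally many. If $a,b,c\in A'$ and $a+b+c\in2G$, then exactly two of them, say $b$ and $c$, have an odd first entry. Then $2a=0$ and $a+b\in\{c,-c\}$, so $a+b=c$ or $b+c=a$. Thus every sum-free coloring of $A'$ is strict.

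This fails for $A$. Give the three cosets of $G\setminus A$ in $A$ the colors $1,2,3$, and then recolor $e$, $e'$ and $e+e'+z$ with color $4$, where $e,e'$ are the last two unit vectors. The result is sum-free but not strict.

\medskip\noindent
\emph{Five colors.} Here $\Lambda=1296^{n/8}$. Call a coloring \emph{plain} if it fits a tuple of largest sum-free sets. Again $A$ and $A'$ have equally many, so we compare their other sum-free colorings.

Suppose that $x\notin2G$ has color $i$. Consider the $4$-cycle $(a,a+x,a+2x,a+3x)$ if $x$ has order $4$, and the $4$-cycle $(a,a+x,-a,x-a)$ if $x$ has order $2$ and $a$ has order $4$. Neighbors on the cycle cannot both have color $i$, and opposite vertices agree modulo $2G$. If the vertices have $k,l,k,l$ available colors, always including $i$, then this condition leaves
\[p(k,l)=k^2l^2-(2k-1)(2l-1)\]
colorings of the cycle. In particular $p(3,3)=56$.

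For $A$, take an optimal tuple with union $A$ and first member $B_\psi$, and give color $1$ to an involution $x\in A\setminus B_\psi$. Color the other elements so as to fit the tuple. The result is sum-free unless color $1$ appears on some $a\in B_\psi$ and on one of $x\pm a$. The $n/8$ involutions in $B_\psi$ form $n/16$ such pairs, and the rest of $B_\psi$ forms $3n/32$ cycles. So we get at least
\[\tfrac14\Lambda(8/9)^{n/16}(56/81)^{3n/32}>926^{n/8}\]
sum-free colorings. In a plain one, color $1$ lies in some $B_\chi\ne B_\psi$ and so avoids half of $B_\psi$. Hence at most $n\Lambda(2/3)^{n/4}=n\cdot576^{n/8}$ of them are plain.

It now suffices to show that $A'$ has at most $903^{n/8}e^{o(n)}$ sum-free colorings which are not plain. Fix the data~\eqref{eq:data}. We suppress factors $e^{o(n)}$, which also absorb the effect of $E$. Let $H=G\setminus A'$, $D=\sum_j(n/2-|F_j\cap A'|)$ and $w(k)=2(3/2)^{k-2}\ge k$. The number of colorings is at most
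\begin{equation}\label{eq:w}
\prod_{a\in A'}w(k(a))=1458^{n/8}(2/3)^D.
\end{equation}

Suppose first that some $F_j$ is small. In Lemma~\ref{lem:kneser} the index $m$ is now a power of $2$, and $m\ne8$. Indeed, $S=-S$, and a symmetric sum-free set of size three in $\Z_2^3$ or $\Z_4\oplus\Z_2$ is, up to automorphism, a basis or $\{(1,0),(3,0),(0,1)\}$. Neither is maximal. Thus $|F_j|\le11n/32$, and~\eqref{eq:w} is at most $(1458(2/3)^{5/4})^{n/8}<879^{n/8}$.

So let all $F_j$ be largest sum-free sets. Then there is an $x\in E$, say of color $i$. The involutions in $A'$ form a single coset of $H$. Therefore the cycles above partition the set $F_i\setminus(H\cup(H+x))$, which has at least $3n/8$ elements. Each cycle improves~\eqref{eq:w} by the factor
\[\frac{p(k,l)}{w(k)^2w(l)^2}=\frac{56}{81}\rho(k,l),\qquad\text{where }\rho(k,l)=\frac{p(k,l)}{56}\Big(\frac49\Big)^{k+l-6}.\]
For $k+l=2,\dots,10$, the largest values of $p(k,l)$ with $k,l\in[5]$ and $(k,l)\ne(3,3)$ are $0,1,7,21,43,109,207,337,544$. So apart from $\rho(3,3)=1$ we have $\rho<0.77$ when $k+l$ is even, and $\rho^2<0.77$ when it is odd.

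If some $F_j\not\subset A'$, then $D\ge n/16$, and the bound becomes
\[\big(1458(2/3)^{1/2}(56/81)^{3/4}\big)^{n/8}<903^{n/8}.\]
Otherwise $k$ is constant on the cosets of $H$, and the four cosets in $F_i$ form two pairs, each carrying $n/16$ cycles. By~\eqref{eq:parity} the sum $k+l$ has the same parity for both pairs. If $k=3$ on all four cosets, then there are at most $(56/81)^{n/8}W\le896^{n/8}$ colorings, since $W\le\Lambda$. If not, the two values of $\rho$ have product below $0.77$, and there are at most $(1008\sqrt{0.77})^{n/8}<885^{n/8}$ colorings.
\end{proof}

It would be interesting to know which of the unions in Theorem~\ref{thm:main45}(ii) are extremal in a given group. The examples suggest those with the most involutions as the first candidates.

\begin{thebibliography}{9}

\bibitem{ABKS}
N.~Alon, J.~Balogh, P.~Keevash and B.~Sudakov,
The number of edge colorings with no monochromatic cliques,
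\emph{J. London Math. Soc. (2)} 70 (2004), 273--288.

\bibitem{Botler}
F.~Botler, J.~Corsten, A.~Dankovics, N.~Frankl, H.~H\`an, A.~Jim\'enez and J.~Skokan,
Maximum number of triangle-free edge colourings with five and six colours,
\emph{Acta Math. Univ. Comenianae} 88 (2019), 495--499.

\bibitem{DY}
P.~H.~Diananda and H.~P.~Yap,
Maximal sum-free sets of elements of finite groups,
\emph{Proc. Japan Acad.} 45 (1969), 1--5.

\bibitem{GR}
B.~Green and I.~Z.~Ruzsa,
Sum-free sets in abelian groups,
\emph{Israel J. Math.} 147 (2005), 157--188.

\bibitem{HJ}
H.~H\`an and A.~Jim\'enez,
Maximum number of sum-free colorings in finite abelian groups,
arXiv:1710.08352 (2017).

\bibitem{Kneser}
M.~Kneser,
Absch\"atzung der asymptotischen Dichte von Summenmengen,
\emph{Math. Z.} 58 (1953), 459--484.
See also Theorem~5.5 in T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

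\bibitem{LLS}
V.~F.~Lev, T.~{\L}uczak and T.~Schoen,
Sum-free sets in abelian groups,
\emph{Israel J. Math.} 125 (2001), 347--367.

\bibitem{LSS}
H.~Liu, M.~Sharifzadeh and K.~Staden,
On the maximum number of integer colourings with forbidden monochromatic sums,
\emph{Electron. J. Combin.} 28 (2021), Paper 1.59.

\bibitem{PS}
O.~Pikhurko and K.~Staden,
Exact solutions to the Erd\H{o}s--Rothschild problem,
\emph{Forum Math. Sigma} 12 (2024), e8.

\end{thebibliography}

\end{document}
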